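\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Hs}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cc}{\mathsf c}
\newcommand{\kk}{\mathbf k}
\newcommand{\qq}{\mathbf q}
\newcommand{\nn}{\mathfrak n}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
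\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}

\title[Sharp Hardy and Bergman exponents in three dimensions]{Sharp Hardy and Bergman exponents for quasiconformal mappings of small dilatation in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that there is $K_0>1$ such that, for $1\le K\le K_0$, every $K$-quasiconformal mapping of the unit ball of $\R^3$ grows at most like $(1-|x|)^{-K}$. Every such mapping therefore lies in the Hardy space $H^p$ for $p<2/K$ and in the weighted Bergman space $A^p_\alpha$ for $p<(3+\alpha)/K$. All three exponents are exact. This determines the critical exponent of Astala and Koskela in dimension three for small dilatation, and shows that neither of their two bounds for it is attained in this range when $K>1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
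An embedding $f$ of a domain of $\R^n$ into $\R^n$ is $K$-quasiconformal if $f\in W^{1,n}_{loc}$ and $|Df|^n\le KJ_f$ almost everywhere, where $|Df|$ is the operator norm. Let $p>0$ and $\alpha>-1$. A quasiconformal mapping of the unit ball $\B^n$ belongs to $H^p$, respectively to $A^p_\alpha$, if
\[
\sup_{0<r<1}\int_{\partial\B^n}|f(r\omega)|^p\,d\omega<\infty,
\qquad\text{respectively}\qquad
\int_{\B^n}|f(x)|^p(1-|x|)^\alpha\,dx<\infty .
\]
We write $M(r)=\max_{|x|=r}|f(x)|$.

The study of these classes began with Jerison and Weitsman \cite{JW} and Zinsmeister \cite{Zin}, and the basic reference is the paper of Astala and Koskela \cite{AK}. Many criteria for the membership of a given mapping are now known. Benedict, Koskela and Li \cite{BKL} treated weighted Hardy spaces. Koskela, Li and Pandey \cite{KLP} described the planar mappings in $A^p_\alpha$ through their level sets and their maximum modulus. A quasiconformal conjugate function theorem was recently proved in \cite{CCHLW}.

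These criteria do not say which spaces contain \emph{all} $K$-quasiconformal mappings. Let $a(n,K)$ be the infimum of the numbers $a$ such that $(1-r)^aM(r)$ is bounded for every $K$-quasiconformal mapping of $\B^n$. Astala and Koskela \cite{AK} showed that the critical Hardy exponent is $(n-1)/a(n,K)$, and that
\begin{equation}\label{eq:AK}
K^{1/(n-1)}\le a(n,K)\le (2K)^{1/(n-1)} .
\end{equation}
The lower bound comes from a radial stretching and the upper bound from the modulus of a curve family. In the plane, the Koebe function followed by a radial stretching gives $a(2,K)=2K$. By \cite{KLP}, the planar Bergman range is then $p<(2+\alpha)/(2K)$. There is no Koebe function in space, and we have not found the value of $a(n,K)$ in the literature for any $n\ge3$ and $K>1$.

\subsection{Main results}
We answer the question in dimension three for an interval of dilatations.

\begin{thm}\label{thm:main}
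There is $K_0\in(1,2]$ with the following property. Let $1\le K\le K_0$ and let $f:\B^3\to\R^3$ be $K$-quasiconformal. Then
\begin{enumerate}
\item $\sup_{0<r<1}(1-r)^KM(r)<\infty$;
\item $f\in H^p$ for $0<p<2/K$;
\item $f\in A^p_\alpha$ for $\alpha>-1$ and $0<p<(3+\alpha)/K$.
\end{enumerate}
\end{thm}

None of these exponents can be improved.

\begin{thm}\label{thm:example}
For each $1\le K\le2$ there is a $K$-quasiconformal $f:\B^3\to\R^3$ such that $M(r)$ is comparable to $(1-r)^{-K}$, $f\notin H^{2/K}$, and $f\notin A^{(3+\alpha)/K}_\alpha$ for every $\alpha>-1$.
\end{thm}

\begin{cor}
For $1\le K\le K_0$ we have $a(3,K)=K$. The critical Hardy exponent is $2/K$ and the critical Bergman exponent is $(3+\alpha)/K$.
\end{cor}

For $1<K<K_0$ this value lies strictly between the bounds $\sqrt K$ and $\sqrt{2K}$ in \eqref{eq:AK}. Some restriction on $K$ is necessary, since \eqref{eq:AK} gives $a(3,K)<K$ for $K>2$. We do not compute $K_0$, and we leave open the range $K_0<K<2$ and the dimensions $n\ge4$.

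The example in Theorem \ref{thm:example} is elementary. It combines a radial stretching with one of the foldings of Gehring and V\"ais\"al\"a \cite{GV}. The work lies in Theorem \ref{thm:main}(1), where we replace the modulus method by a duality argument. We integrate the distortion inequality against a weight adapted to the mapping. The weight is chosen so that the first variation at the nearest folding vanishes exactly. The quadratic terms then have the right sign because of an identity for vector fields on a hemisphere, Lemma \ref{lem:identity}.

That identity comes from the infinitesimal Pogorelov map of rigidity theory; see \cite{Izm}. We also use Reshetnyak's stability theorem \cite{Res}, Lipschitz truncation as in \cite{AF}, Korn's inequality, and a stopping time argument in the spirit of Jones' $\beta$-numbers \cite{Jon}.

Section \ref{sec:prelim} contains the notation, the results that we quote, and the linear theory on the hemisphere. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Theorem \ref{thm:example} in Section \ref{sec:example}.

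\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The case $K=1$ of Theorem \ref{thm:main}(1) follows from Liouville's theorem. In Sections \ref{sec:prelim} and \ref{sec:main} we write
\[
K=e^\ep,\qquad \Lambda=\log^2(1/\ep),\qquad \delta=\ep^3,
\]
where $\ep>0$ is smaller than an absolute constant. The letters $C,c$ denote positive absolute constants, and $C_\ep$ depends only on $\ep$. \emph{The symbols $\lesssim$ and $O(\cdot)$ hide powers of $\Lambda$}: $a\lesssim b$ means $a\le C\Lambda^Cb$, and $a=O(b)$ means $|a|\lesssim b$. Any positive power of $\ep$ absorbs such factors.

Let $\Hs=\{x\in\R^3:x_3>0\}$ and let $\Sp=\Hs\cap\partial\B^3$ be the upper hemisphere. On $\Sp$ we use the longitude $\vp$ and the height $z=x_3$, so the area element is $d\vp\,dz$. Put $\cc=\sqrt{1-z^2}$. The indices $1,2$ on tensors refer to the orthonormal frame $\mathbf e_1=\cc^{-1}\partial_\vp$, $\mathbf e_2=\cc\,\partial_z$. The symbol $\nabla$ is the covariant derivative on $\Sp$, and $e(v)=\sym\nabla v$ is the strain of a tangent field $v$. We denote by $\cP$ the set of orthogonal projections of rank one of a tangent plane. Finally, $D(x,A)$ is the disc of centre $x$ and radius $A$ in the hyperbolic metric $|dx|/z$ of $\Sp$.

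\subsection{Quasiconformal mappings}
We quote two results. The first is from \cite[Section 3]{AK}.

\begin{lem}\label{lem:AK}
A quasiconformal mapping of $\B^3$ belongs to $H^p$ if and only if $\int_0^1(1-r)M(r)^p\,dr<\infty$.
\end{lem}

The second is Reshetnyak's theorem for John domains \cite[Chapter 4, Theorem 4.1]{Res}, combined with Morrey's inequality. See \cite{Zha} for a recent account.

\begin{lem}\label{lem:Res}
Let $G$ be a ball, or the intersection of $\Hs$ with a ball centred in $\overline\Hs$. If $f:G\to\R^3$ is $K$-quasiconformal, there is a M\"obius transformation $\mu$ such that $\mu^{-1}\circ f$ extends continuously to $\overline G$ and
\begin{equation}\label{eq:Res}
\sup_G|\mu^{-1}\circ f-\mathrm{id}|\le C\ep\diam G,\qquad
\fint_G|D(\mu^{-1}\circ f)-I|^4\le C\ep^4 .
\end{equation}
\end{lem}

\begin{lem}\label{lem:sim}
Let $f:\Hs\to\R^3$ be $K$-quasiconformal, with $f(x)\to\infty$ as $x\to\infty$. Then for $G=\Hs\cap B(x_0,\ell)$ with $x_0\in\overline\Hs$, the estimates \eqref{eq:Res} hold with a similarity $\mu$.
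\end{lem}

\begin{proof}
Let $\mu_k$ be given by Lemma \ref{lem:Res} for the radius $2^k\ell$. After rescaling $B(x_0,2^k\ell)$ to the unit ball, $\mu_k^{-1}\mu_{k+1}$ is within $C\ep$ of the identity in the M\"obius group. Hence the numbers $q_k(y)=2^k\ell/|\mu_k^{-1}(y)-x_0|$ satisfy $q_k\le\frac12q_{k+1}+C\ep$ whenever $q_{k+1}\le3$. If $|x_j-x_0|=2^{j-1}\ell$, then $q_j(f(x_j))\le3$. Letting $j\to\infty$ gives $q_0(\infty)\le C\ep$. So the pole of $\mu_0$ is at distance at least $c\ell/\ep$ from $x_0$, and we may replace $\mu_0$ by its affine part at $x_0$.
\end{proof}

\subsection{Preliminary results}
Write a tangent field on $\Sp$ as $v=u\,\partial_\vp-h\,\mathbf e_2$, and set
\begin{equation}\label{eq:B}
\omega=\frac{\cc u}{z},\qquad B(v)=\frac12\Big(\frac{h_\vp}{\cc}+\cc^2u_z\Big)-\frac uz .
\end{equation}
Up to sign, $B(v)=\frac12z^2\curl(z^{-2}v)$.

\begin{lem}\label{lem:identity}
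If $v$ is locally Lipschitz, then $h_\vp-\omega=\cc\,(B(v)-e(v)_{12})$ and, away from the pole,
\[
\frac{\det e(v)+B(v)^2}{z}\,d\vp\wedge dz=d\Big(\frac{h^2+\omega^2}{2}\,d\vp-\omega\,dh\Big).
\]
\end{lem}

\begin{proof}
Put $p=(h_\vp-\omega)/\cc$ and $q=z\cc\,\omega_z$. Then
\[
e_{11}=\frac z\cc(\omega_\vp+h),\qquad e_{22}=-\cc h_z,\qquad e_{12}=\frac{q-p}2,\qquad B=\frac{q+p}2 .
\]
This gives the first claim. It also gives $\det e+B^2=e_{11}e_{22}+pq$, so both sides of the second claim equal $(dh-\omega\,d\vp)\wedge(d\omega+h\,d\vp)$.
\end{proof}

The last form is the Jacobian of the horizontal part of $v/z$, which is the Pogorelov transform of $v$.

Next we introduce the foldings. Use the coordinates
\[
x=(\cos s,\ \sin s\sin\theta,\ \sin s\cos\theta),\qquad 0<s<\pi,\quad|\theta|<\pi/2 .
\]
Put $r=\sin s$, so that $z=r\cos\theta$. Let $\tau=\partial_s$ and $P=I-\tau\otimes\tau$. The \emph{folding} $\Phi$ is the map $(s,\theta)\mapsto(s,K\theta)$. Its \emph{edges} are the two points where $r=0$. Define a tangent field $v_\ep$ by $\Phi(x)=(x+\ep v_\ep)/|x+\ep v_\ep|$. Then $v_\ep/r$ is a smooth function of $(\ep,s,\theta)$ up to $\ep=0$, and $v_0=\theta\,\partial_\theta$. The field $z^{-2}v_0$ is dual to the closed form $\theta\,d\theta/\cos^2\theta$, and
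\[
e(v_0)=P,\qquad B(v_0)=0 .
\]
Let $v_{\ep,\alpha}$, $P_\alpha$, $r_\alpha$ be these objects rotated through the angle $\alpha$ about the vertical axis. Then $r_\alpha^2=z^2+\cc^2\sin^2(\vp-\alpha)$. The range of $P_\alpha$ is spanned by $(\cos\alpha,\sin\alpha,0)\times x$, and therefore
\begin{equation}\label{eq:PP}
|P_\alpha-P_{\alpha'}|=\frac{z\,|\sin(\alpha-\alpha')|}{r_\alpha r_{\alpha'}} .
\end{equation}

The conditions $e(v)\in\cP$ and $B(v)=0$ characterize the strains $P_\alpha$ locally, and they do so stably.

\begin{lem}\label{lem:local}
For each $A>0$ there is $C_A$ such that, for every $x\in\Sp$ and every Lipschitz field $v$,
\[
\min_\alpha\fint_{D(x,A)}|e(v)-P_\alpha|^2\le C_A\fint_{D(x,A+1)}\big(\dist(e(v),\cP)^2+B(v)^2\big).
\]
\end{lem}

\begin{proof}
In this proof constants depend on $A$, and derivatives are measured in the unit of length $z(x)$. All estimates are then uniform in $x$. Let $\eta^2$ be the average on the right. We may assume that $\eta$ is small.

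Let $\mathsf J$ be rotation by a right angle. By solving two Dirichlet problems on $D(x,A+1)$, subtract from $v$ first a field $z^2\mathsf J\nabla p_1$ to make $B=0$, and then a field $z^2\nabla p_2$ to make $\dv v=1$. This changes $e(v)$ by at most $C\eta$ in mean square. So we may assume that $v=z^2\nabla p$ and $\dv v=1$.

Since $\nabla^2z=-zI$, we have $e(v)/z=\nabla^2(zp)+zpI$. This tensor satisfies the Codazzi equations and has trace $1/z$. Its trace-free part thus solves an inhomogeneous Cauchy--Riemann equation, and all derivatives of $e(v)$ are bounded on smaller discs. The smaller eigenvalue $\mu$ of $e(v)$ is at most $C\eta$ in mean square, so it is uniformly small on such discs. Let $\mathbf n,\mathbf t$ be unit eigenvectors for $1-\mu$ and $\mu$, and let $\vartheta=\langle\nabla\mathbf n,\mathbf t\rangle$ be the connection form. The Codazzi equations read
\begin{equation}\label{eq:codazzi}
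\vartheta(\mathbf n)=-\frac{\partial_{\mathbf t}\mu+(1-\mu)\partial_{\mathbf t}\log z}{1-2\mu},\qquad
\vartheta(\mathbf t)=\frac{\partial_{\mathbf n}\mu-\mu\,\partial_{\mathbf n}\log z}{1-2\mu}.
\end{equation}
Insert these in the Gauss equation, which says that $-d\vartheta$ is the area form of the frame, and use \eqref{eq:codazzi} again for the derivatives of the frame. The result has the form
\[
|\Delta\mu-G(y,\mathbf n(y))|\le C(|\mu|+|\nabla\mu|)
\]
at each point $y$, with a function $G$ that does not depend on $v$. The fields $v_{0,\alpha}$ satisfy the same equations with $\mu=0$, and they realize every pair $(y,\pm\mathbf n)$. Hence $G=0$. Interior estimates now give $|\mu|+|\nabla\mu|\le C\eta$ on $D(x,A)$.

Choose $\alpha$ with $P_\alpha=\mathbf n\otimes\mathbf n$ at $x$. By \eqref{eq:codazzi} and Gronwall's inequality along the radii, $|\mathbf n\otimes\mathbf n-P_\alpha|\le C\eta$ on $D(x,A)$.
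\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The main step is the following estimate in a half-space.

\begin{thm}\label{thm:half}
Let $f:\Hs\to\R^3$ be $K$-quasiconformal, with $f(x)\to0$ as $x\to0$ and $f(x)\to\infty$ as $x\to\infty$. If $\ep$ is small enough, then
\[
\frac{|f(y)|}{|f(x)|}\le C_\ep\Big(\frac{|y|}{|x|}\Big)^K\qquad\text{for }x,y\in\Hs,\quad|x|\le|y| .
\]
\end{thm}

In Subsections \ref{ss:normal} and \ref{ss:point} we view $f$ as a time-dependent map of $\Sp$ and derive two pointwise inequalities. In Subsections \ref{ss:edges} and \ref{ss:weights} we locate two edges at each time and build a weight around them. Subsection \ref{ss:slice} contains the main inequality at a fixed time. Subsections \ref{ss:rigid} and \ref{ss:layer} show that all error terms are small multiples of the slack in the pointwise inequalities. This is why the exponent comes out exactly.

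\subsection{A normal form}\label{ss:normal}
Write $f(e^tx)=e^{T(t,x)}\phi(t,x)$, with $(t,x)\in\R\times\Sp$ and $|\phi|=1$. By Lemma \ref{lem:sim}, on each slab $|t-t_0|\le20$ we can normalize $f$ by dilations and a rotation so that it is within $C\ep$ of the identity. Hence there is a curve $R_0(t)$ of rotations with $|R_0'|\le C\ep$ and $|\phi-R_0x|\le C\ep$. Using the Hilbert--Schmidt norm, put
\[
F=\ep^{-1}(T-Kt,\ R_0^{-1}\phi-x),\qquad U=\min\{|DF|,1/\ep\}.
\]
In the above normalization, $U$ differs by at most $C$ from $\ep^{-1}\min\{|Df-I|,1\}$. Lemma \ref{lem:sim} therefore shows that the mean oscillation of $U$ on balls of radius at most $10$, and its mean on unit balls, are at most $C$. It also shows that the mean of $|DF|$ is at most $C\Lambda$ on any such ball where the mean of $U$ is at most $\Lambda$.

Let $\cO$ be the set where the centred maximal function of $U$, over radii at most $1$, exceeds $\Lambda$. For a point of $\cO$, let $Q$ be the largest ball of radius at most $1$ centred there on which $U$ has mean $\Lambda/2$. Its radius is at most $Ce^{-c\Lambda}$. On larger balls centred in $5Q$, the mean of $U$ is at most $\Lambda/2+C$. The John--Nirenberg and maximal inequalities give
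\begin{equation}\label{eq:good}
\big|5Q\cap(\cO\cup\{U\le\Lambda/4\})\big|\le Ce^{-c\Lambda}|Q| .
\end{equation}
Off $\cO$ the map $F$ is $C\Lambda$-Lipschitz. Replace it on $\cO$ by a $C\Lambda$-Lipschitz extension, and project the new $\phi$ radially to the sphere. By \eqref{eq:good} every point is within $Ce^{-c\Lambda}$ of the complement of $\cO$, so $T$ and $\phi$ change by at most $C\ep$. We keep their names. The distortion inequality still holds almost everywhere off $\cO$.

Define $\sigma$ and $\rho$ by
\[
t=\sigma-\ep\rho,\qquad T=K(\sigma+\ep\rho).
\]
The change of variables $(t,x)\mapsto(\sigma,x)$ is bi-Lipschitz with constant $1+O(\ep)$. From now on $(\sigma,x)$ are the independent variables. We call $\sigma$ the time and write a dot for $\partial_\sigma$.

Fix a smooth nonzero function $\zeta(z)\ge0$ supported in $(1/2,1)$. The fields $Z_j=x\times\nabla(\zeta x_j)$, $j=1,2,3$, have no divergence. Their pairing with the three basic Killing fields is the invertible matrix $-2\int\zeta x_ix_j$. By the inverse function theorem, there are rotations $R(\sigma)$, within $C\ep$ of $R_0(t)$, such that
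\begin{equation}\label{eq:gauge}
\phi=R(\sigma)\frac{x+\ep v}{|x+\ep v|},\qquad v\ \text{tangent},\qquad \int_\Sp v\cdot Z_j=0 .
\end{equation}
Here $|v|\le C$, and $v$ and $\rho$ are $C\Lambda$-Lipschitz. The fields $v_{\ep,\alpha}$ are also orthogonal to the $Z_j$, because $\curl v_\ep$ is odd in $x_1$ and in $x_2$.

Fix $L>2$. We keep $\rho,v,R$ for $0\le\sigma\le L$, and continue $R$ by constants. On $[-1,0]$ and on $[L,L+1]$ we interpolate linearly from $\rho$ to one of its values on the adjacent slice, and from $v$ to $v_\ep$. Beyond these intervals $\rho$ is constant and $v=v_\ep$. We add the two transition slabs to $\cO$ and discard the part of $\cO$ beyond them. Note that $T-Kt=2K\ep\rho$, that $\rho$ has bounded oscillation on unit slabs, and that the origin of time is arbitrary. So Theorem \ref{thm:half} follows once we prove
\begin{equation}\label{eq:goal}
\rho(+\infty)-\rho(-\infty)\le C_\ep .
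\end{equation}

\subsection{Two pointwise inequalities}\label{ss:point}
Write the differential of $\phi(\sigma,\cdot)$ in polar form as $\mathsf O\,e^{\ep S}$, with $\mathsf O$ an isometry between tangent planes and $S$ symmetric. Then $S=e(v)+\ep G$, where $G$ is a smooth function of $(v,\nabla v)$ which is $O(1)$ together with its first two derivatives. For $v=v_{\ep,\alpha}$ we have exactly $S=P_\alpha$. Put
\[
b=\ep^{-1}\mathsf O^{-1}\dot\phi,\qquad \kk=b+2\nabla\rho .
\]

\begin{lem}\label{lem:point}
Almost everywhere off $\cO$, and for every unit tangent vector $\tau$, with $P=I-\tau\otimes\tau$,
\begin{align*}
\det S-2\dot\rho&\ge c\,d_0, & d_0&:=\dist(S,\cP)^2+\dot\rho^2+|\kk|^2+\ep|\nabla\rho|^2,\\
S(\tau,\tau)-2\dot\rho&\ge c\,d_1-O(\ep^2\dot\rho^2), & d_1&:=|S-P-2\dot\rho I|^2+|\kk|^2+\ep|\nabla\rho|^2 .
\end{align*}
\end{lem}

\begin{proof}
In orthonormal frames, the differential of $(t,x)\mapsto(T,\phi)$ is
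\[
\mathbf A=\frac1{1-\ep\dot\rho}
\begin{pmatrix}K(1+\ep\dot\rho)&2K\ep\nabla\rho^{T}\\ \ep b&(1-\ep\dot\rho)e^{\ep S}+\ep^2b\,\nabla\rho^{T}\end{pmatrix}.
\]
Let $E=(2\ep)^{-1}\log\mathbf A^T\mathbf A$. Denote its scalar, vector and $2\times2$ blocks by $E_{00}$, $E_0$ and $E'$. The matrix $\ep E$ is an analytic function of $(\ep,\ep\dot\rho,\ep S,\ep\nabla\rho,\ep b)$. Its diagonal blocks are even in $(\nabla\rho,b)$ and its vector block is odd. When the first three variables vanish and $b=-2\nabla\rho$, we have $\mathbf A^T\mathbf A=\operatorname{diag}(1+4\ep^2|\nabla\rho|^2,I)$ up to cubic terms. Therefore, with $\mathfrak e=\ep^{1/2}(|\kk|^2+\ep|\nabla\rho|^2)+\ep^2\dot\rho^2$,
\begin{equation}\label{eq:E}
\begin{gathered}
E_{00}=1+2\dot\rho+2\ep|\nabla\rho|^2+O(\mathfrak e),\qquad E'=S+O(\mathfrak e),\\
E_0=\tfrac12\kk+O(\ep|\kk|+\ep|\nabla\rho|).
\end{gathered}
\end{equation}

Define $\lambda$ by $3(1+\lambda)=1+\tr E$, and put $N=(1+\lambda)I-E$. Then $\tr N=1$, and the inequality $|\mathbf A|^3\le K\det\mathbf A$ says precisely that $N\ge0$. In particular $|N_0|^2\le N_{00}\le1$. A computation gives
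\[
\det E'-(E_{00}-1)=\det N'+2N_{00}+\lambda N_{00}+\lambda^2\ge\det N'+\tfrac32N_{00}+\tfrac12\lambda^2 .
\]
The right side is at least $c\big(\dist(E',\cP)^2+(E_{00}-1)^2+|E_0|^2\big)$. Since $\tr N^2\le1$, we also have
\[
E'(\tau,\tau)-(E_{00}-1)=1-N(\tau,\tau)+N_{00}\ge\tfrac12|N-\tau\otimes\tau|^2 .
\]
This is at least $c\big(|E'-P-(E_{00}-1)I|^2+|E_0|^2\big)$. Now substitute \eqref{eq:E}. The term $2\ep|\nabla\rho|^2$ has the favourable sign. The errors are absorbed, except for $O(\ep^2\dot\rho^2)$ in the second inequality.
\end{proof}

\subsection{The edges}\label{ss:edges}
Let $A$ be a large absolute constant, and then let $c_0$ be a small one. At a fixed time put
\[
\beta(x)^2=\min_\alpha\fint_{D(x,A)}|S-P_\alpha|^2 .
\]
Let $x^0$ be the pole, and let $\alpha_0$ be a minimizer there. For $k\ge1$, let $x^k$ be the point of longitude $\alpha_{k-1}$ and height $2^{-k}$. Put $\beta_k=\min\{\beta(x^k),1\}$. As long as $\beta_0,\dots,\beta_k<c_0$, formula \eqref{eq:PP} shows that there is a minimizer $\alpha_k$ at $x^k$ with
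\begin{equation}\label{eq:step}
|\alpha_k-\alpha_{k-1}|\le C2^{-k}(\beta_{k-1}+\beta_k).
\end{equation}
We stop at the first $k$ with $\beta_k\ge c_0$. Let $\gamma_+^*$ be the last angle chosen, or $\lim\alpha_k$ if we never stop. Repeating the construction from the same $\alpha_0$ with the longitudes $\alpha_{k-1}+\pi$ gives an angle $\gamma_-^*$. The \emph{provisional edges} are the points of the equator with longitudes $\gamma^*_+$ and $\gamma^*_-+\pi$.

Let $\nn(\sigma)\le4$ be the sum of $2^{-k}\beta_k^2$ over all points visited in the two constructions, stopping points included. Write $\gamma^*_\pm=\gamma^*\pm\kappa^*$. By \eqref{eq:step}, $|\kappa^*|\le1/100$ and $|\kappa^*|^2\le C\nn$. Exchanging the labels of the two edges replaces $(\gamma^*,\kappa^*)$ by $(\gamma^*+\pi,-\kappa^*)$.

Consider the cones $\mathcal K_+(\alpha)=\{|\vp-\alpha|\le100z\}$ and $\mathcal K_-(\alpha)=\mathcal K_+(\alpha+\pi)$. We claim that
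\begin{equation}\label{eq:cone}
\int_{\mathcal K_\pm(\alpha)}\frac{|S-P_\alpha|^2}{z}\lesssim\nn+|\alpha-\gamma_\pm^*| .
\end{equation}
For the part of the cone below the stopping height, or below the height $|\alpha-\gamma^*_\pm|$, use $S=O(1)$. Above these heights, the part with $2^{-k-1}\le z\le2^{-k}$ lies in $D(x^k,A)$ and contributes at most $C(2^{-k}\beta_k^2+2^k|\alpha-\alpha_k|^2)$. Summing with \eqref{eq:step} and Hardy's inequality gives \eqref{eq:cone}.

\begin{lem}\label{lem:edges}
There are real functions $\gamma,\kappa$ of $\sigma$, with Lipschitz constants $O(1)$ and $|\kappa|\le1/100$, such that after relabelling the functions $\gamma_\pm=\gamma\pm\kappa$ satisfy $|\gamma_\pm-\gamma^*_\pm|\lesssim\nn$. In particular $\kappa^2\lesssim\nn$. Outside $[-1,L+1]$ we have $\kappa=0$ and $\gamma\in\pi\mathbb Z$.
\end{lem}

\begin{proof}
Let $\ell$ be the distance from a provisional edge at time $\sigma$ to the nearest one at time $\sigma'$. Take a disc of radius $c\ell$ at height $\ell/4$ above the first edge. It lies in the cones of both edges. By \eqref{eq:PP}, the two projections have smooth averages over this disc which differ by at least $c$. Integration by parts shows that the corresponding average of $e(v)$ changes by $O(|\sigma-\sigma'|/\ell)$ between the two times. Since $S=e(v)+O(\ep)$, \eqref{eq:cone} gives
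\[
\ell\lesssim|\sigma-\sigma'|+\nn(\sigma)+\nn(\sigma').
\]

Suppose that the increments of a real function $H$ are at most $N$ times the right side. Then $\inf_{\sigma'}\big(H(\sigma')+N\nn(\sigma')+N|\sigma-\sigma'|\big)$ is $N$-Lipschitz and lies within $N\nn$ of $H$. Apply this to the two components of $e^{2i\gamma^*}$. Project the resulting curve to the unit circle where its modulus is at least $1/2$, and fill the remaining intervals by shortest arcs. This gives a curve $e^{2i\gamma}$ with $\gamma$ Lipschitz and, after relabelling, $|\gamma-\gamma^*|\lesssim\nn$. With these labels the increments of $\kappa^*$ obey the same bound. The infimum formula, followed by truncation at $\pm1/100$, produces $\kappa$. Outside $[-1,L+1]$ we have $S=P_0$ and $\nn=0$.
\end{proof}

\subsection{The weight and the comparison field}\label{ss:weights}
We first define the weight for the fixed folding $\Phi$. Let $\chi(\theta)$ be $0$ for $\cos\theta\le\delta$, be $1$ for $\cos\theta\ge\Lambda\delta$, and be affine on the two remaining intervals. Put
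\[
\Omega=\{\cos\theta>\delta\},\qquad \Omega_1=\{\delta<\cos\theta<\Lambda\delta\},
\]
\[
w_0=\frac\chi z,\qquad w_1=m\frac{|\chi'(\theta)|}{r},\qquad w=w_0+w_1=\frac{\nu(\theta)}r .
\]
We call $\Omega_1$ the \emph{layer}. The constant $m$ is determined by
\begin{equation}\label{eq:balance}
\int_{-\pi/2}^{\pi/2}\nu(\theta)\cos K\theta\,d\theta=0 .
\end{equation}
The contribution of $w_0$ to this integral is $\pi+O(\ep)$, and that of $w_1$ is $-\pi m\ep(1+O(\ep))$. Hence
\begin{equation}\label{eq:m}
\ep m=1+O(\ep).
\end{equation}

Now we move these objects to the edges found above. Let $\eta_\ell$ be a standard mollifier supported in $[-\ell,\ell]$, and put
\[
\Gamma(\sigma,x)=(\gamma*\eta_{\ep r})(\sigma)+x_1\,(\kappa*\eta_{\ep r})(\sigma).
\]
Let $X(x)$ be the point $x$ rotated through the angle $\Gamma(\sigma,x)$ about the vertical axis. Since $|\nabla\Gamma|\le1/50$, the map $X$ is a bi-Lipschitz homeomorphism of $\Sp$. It preserves $z$, and it sends the edges of $\Phi$ to the longitudes $\gamma_+$ and $\gamma_-+\pi$. We call its source the \emph{model} and denote the longitude there by $\psi$. From now on $r,\theta,\chi,w_j,\Omega,\Omega_1,\Gamma,\tau,P$ are transported by $X$, with vectors and tensors rotated through $\Gamma$. Thus $P=P_\Gamma$, and $v_\ep$ becomes $v_{\ep,\Gamma}$.

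Write $\Delta_y(\sigma)=|\gamma(\sigma+y)-\gamma(\sigma)|+|\kappa(\sigma+y)-\kappa(\sigma)|$, and set
\[
g=|\kappa|+\frac1{\ep r^2}\int_{|y|\le4\ep r}\Delta_y\,dy,\qquad
\cG^2=\int\kappa^2\,d\sigma+\int\!\!\int_{|y|\le1}\frac{\Delta_y^2}{y^2}\,dy\,d\sigma .
\]
Then $g\le1$ and
\begin{equation}\label{eq:g}
|\nabla\Gamma|+\ep|\dot\Gamma|\le Cg,\qquad |\Gamma-\gamma_\pm|\le Crg .
\end{equation}
The second bound holds outside any fixed neighbourhood of the opposite edge. Both bounds remain true if $g$ is evaluated at a value of $r$ that differs by a factor of at most $4$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:g2}
\int\!\!\int_0^\pi g^2\,ds\,d\sigma\le C\int\kappa^2\,d\sigma+C\ep\,\cG^2 .
\end{equation}

Our comparison fields are
\[
V=v-v_{\ep,\Gamma},\qquad \tilde v=v_{0,\Gamma}+V .
\]
Put $\xi=|V|+|\nabla V|+g$ and $\qq=\nabla\tilde v-(\nabla v_{0,\alpha})|_{\alpha=\Gamma}$. From $S=e(v)+\ep G$ and \eqref{eq:g} we get
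\begin{equation}\label{eq:q}
\qq=\nabla V+O(g),\qquad \sym\qq=e(\tilde v)-P=S-P+O(\ep\xi).
\end{equation}
Let $V^u$ be the coefficient of $\partial_\vp$ in $V$. The corresponding coefficient of $v_0$ is $\theta x_1z/\cc^2$, and its derivative in the longitude is $O(\delta)$ in the layer. Hence
\begin{equation}\label{eq:Vu}
\partial_\vp V^u=\qq_{11}+O(\delta\xi),\qquad \partial_zV^u=\qq_{12}+O(\delta\xi)\qquad\text{in }\Omega_1,
\end{equation}
where the second index of $\qq$ is the direction of differentiation.

At a fixed time we use the norm $\|H\|_\Omega^2=\int_\Omega|H|^2/z$, and likewise $\|H\|_{\Omega_1}$. The set $\Omega$ is the region above a graph $z=z_0(\vp)$ of slope $O(\delta)$, and $z_0$ is comparable to $\delta$ times the distance to the edges. So we have the Carleson condition
\begin{equation}\label{eq:carleson}
\int_{\Omega\cap(I\times(0,|I|))}\frac1z\lesssim|I|\qquad\text{for every arc }I .
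\end{equation}
Define
\[
\cN=\|\xi\|_\Omega,\qquad \cL=\|S-P\|_{\Omega_1}+\ep\cN .
\]
By \eqref{eq:q}, $\cL\lesssim\cN$.

Because of the term $u/z$ in \eqref{eq:B}, we must remove the boundary value of $V^u$. Fix a bounded function $\Xi$ on $[1,2]$ with $\int\Xi=1$ and $\int y\,\Xi(y)\,dy=0$, and put
\[
u^\flat(\vp)=\int_1^2\Xi(y)\,V^u(\vp,yz_0(\vp))\,dy .
\]
For $z\le1/4$ let $\hat u(\vp,z)$ be the mean of $u^\flat$ over $[\vp-z,\vp+z]$. With a cutoff in $z$, continue $\hat u$ so that it equals the mean of $u^\flat$ over the circle for $z\ge1/2$. Set
\[
v'=\tilde v-\hat u\,\partial_\vp,\qquad B=B(v').
\]
Since $\partial_\vp$ is a Killing field, $|e(v')-e(\tilde v)|\le C|\nabla\hat u|$.

\begin{lem}\label{lem:hat}
We have $\|\nabla\hat u\|_\Omega+\|B\|_{\Omega_1}\lesssim\cL$ and $\|(V^u-\hat u)/z\|_{\Omega_1}\lesssim\cN$. Moreover $\nabla\hat u=O(1)$, and $(V^u-\hat u)/z=O(1)$ in $\Omega_1$.
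\end{lem}

\begin{proof}
The pointwise bounds follow from $\nabla V=O(1)$. By \eqref{eq:q} and \eqref{eq:Vu}, the derivative of $u^\flat$ has $L^2$-norm $O(\cL)$. For $z\le1/4$, both $|\nabla\hat u|$ and $|\hat u-u^\flat|/z$ are bounded by a multiple of the mean of $|(u^\flat)'|$ over $[\vp-z,\vp+z]$. By \eqref{eq:carleson} and the Carleson embedding theorem, both have norm $O(\cL)$ on $\Omega$.

Cut the layer into pieces that lie over arcs of length comparable to $z_0$. On one piece let $\alpha$ be a value of $\Gamma$. There $\nabla(\tilde v-v_{0,\alpha})=\qq+O(\delta g)$. By Korn's inequality, the $L^2$-distance on the piece from $\qq$ to some constant skew matrix $\bar\qq$ is $O(1)$ times the $L^2$-norm of $|\sym\qq|+\delta\xi$. Since $B(v_0)=0$,
\[
B=\frac{\qq_{12}-\qq_{21}}2-\frac{V^u-\hat u}z+O(|\nabla\hat u|+\delta\xi).
\]
The first term is $\bar\qq_{12}$ up to the Korn error. By \eqref{eq:Vu} and the two moment conditions on $\Xi$, so is
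\[
\frac{V^u-u^\flat}z=\frac1z\int_1^2\Xi(y)\int_{yz_0}^z\partial_zV^u\,dz'\,dy .
\]
Summing over the pieces gives $\|B\|_{\Omega_1}\lesssim\cL$. The last formula also gives the bound by $\cN$.
\end{proof}

With the transported $\tau$ and $P$ in Lemma \ref{lem:point}, define the \emph{defect} $\cE(\sigma)$ by
\[
\cE^2=\int_\Sp\big(w_0(d_0+B^2)+w_1d_1\big).
\]
Since $w\gtrsim1/z$ in $\Omega$ and $w_1\gtrsim1/(\ep z)$ in $\Omega_1$,
\begin{equation}\label{eq:defect}
\|\kk\|_\Omega+\ep^{1/2}\|\nabla\rho\|_\Omega+\|\nabla\rho\|_{\Omega_1}+\ep^{-1/2}\|d_1^{1/2}\|_{\Omega_1}\lesssim\cE .
\end{equation}
The functions $\cE,\cN,\cL$ of $\sigma$ are bounded and have compact support. Their norms in $L^2(\R)$ are denoted by $\|\cdot\|_2$. We put
\[
\cT=\|\cE\|_2+\|\cN\|_2+\cG<\infty .
\]

\subsection{The inequality at a fixed time}\label{ss:slice}

\begin{lem}\label{lem:slice}
At every time,
\[
\int_\Sp\big(w_0\det S+w_1S(\tau,\tau)+w_0B^2\big)\lesssim\cN\cL .
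\]
\end{lem}

\begin{proof}
By concavity of the logarithm, $S(\tau,\tau)\le\mathsf L:=(|\partial_\tau\phi|-1)/\ep$. Put
\[
\mathcal I=\int_\Sp(w_0\det S+w_1\mathsf L).
\]
Pull $V$ and $\hat u$ back to the model, obtaining $W$ and $\hat U$. For $0\le\lambda\le1$, replace $(\Gamma,W,\hat U)$ by $\lambda(\Gamma,W,\hat U)$, and form $X,v,\tilde v,v'$ and the weights from this triple. All quantities become functions of $\lambda$. At $\lambda=0$ we have the folding, and $\mathcal I(0)=0$.

\emph{Step 1: $\mathcal I'(0)=0$.} At $v_\ep$, the quantities $\det S$ and $\mathsf L$ have the same linearization, namely
\[
\mathsf l(W)=\ep^{-1}\,\partial_s\Phi\cdot\partial_s\phi_W,
\]
where $\phi_W\perp\Phi$ is the variation of $\phi$ induced by $W$. We have $\partial_s^2\Phi=-\Phi$, and $w$ times area is $\nu\,ds\,d\theta$. So for Lipschitz $W$,
\[
\int_\Sp w\,\mathsf l(W)=\ep^{-1}\int\nu(\theta)\big[\partial_s\Phi\cdot\phi_W\big]_{s=0}^{s=\pi}\,d\theta=0 .
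\]
Indeed, at an edge $\phi_W$ does not depend on $\theta$ and $\partial_s\Phi=\pm(0,\sin K\theta,\cos K\theta)$, while $\nu$ is even and satisfies \eqref{eq:balance}.

Let $Y=\partial_\alpha v_{\ep,\alpha}|_{\alpha=0}$. Then $|Y|+r|\nabla Y|\le C$, and $\mathsf l(Y)=0$ because $\det P_\alpha=0$. The contribution of $\Gamma$ to $\mathcal I'(0)$ is therefore $\int w\,\mathsf l(\Gamma Y)$. It vanishes if $\Gamma$ is constant. It vanishes if $\Gamma$ is zero at both edges, since $\Gamma Y$ is then Lipschitz. It vanishes for $\Gamma=x_1$, since the half-turn about the vertical axis preserves the model and changes the sign of $x_1$. Every Lipschitz $\Gamma$ is a linear combination of these three types.

\emph{Step 2: the identity.} Let $h$ and $\omega$ belong to $v'$. Multiplying the identity of Lemma \ref{lem:identity} by $\chi$ and integrating, we get for every $\lambda$
\begin{equation}\label{eq:stokes}
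\int w_0\big(\det e(v')+B^2\big)=\int\Big(\frac{\chi_z}2\big(h^2-h_\vp^2+(h_\vp-\omega)^2\big)+\chi_\vp\,\omega h_z\Big).
\end{equation}
The edges contribute nothing, because $V^u-\hat u$ vanishes there and so $\omega$ is bounded in $\Omega$ near them. The pole contributes nothing either: the boundary integral over a small circle around it is the signed area enclosed by the image of that circle under the horizontal part of $v'/z$.

Put $p_1=B-(e(v')-P)_{12}$. Then $h_\vp-\omega=\cc(p_1-P_{12})$, and $P_{12}=O(\delta)$ in the layer. Both $B$ and $p_1$ vanish at $\lambda=0$. Hence
\[
\mathcal R=\mathcal I+\int w_0B^2-\frac12\int\chi_z\cc^2p_1^2
\]
satisfies $\mathcal R(0)=\mathcal R'(0)=0$.

\emph{Step 3: the second derivative.} Let $\xi'=\xi+|\nabla\hat u|+\mathbf 1_{\Omega_1}|V^u-\hat u|/z$, taken at $\lambda=1$. By Lemma \ref{lem:hat}, $\xi'=O(1)$ and $\|\xi'\|_\Omega\lesssim\cN$. Call a quantity \emph{tame} if, at each fixed point of the model, it is $O(1)$ and its first two $\lambda$-derivatives are $O(\xi')$ and $O(\xi'^2)$. Products of tame quantities are tame. The Jacobian $\partial\vp/\partial\psi$ of $X$ is tame. So are the components of $v$, $\tilde v$, $v'$ and $(v-\tilde v)/\ep$ other than $\hat u$ itself, those of $\nabla v$, $\nabla\tilde v$, $\nabla(v-\tilde v)/\ep$ and $e(v')$, and, in the layer, $\omega$ and $p_1$. We write $\mathsf t$ for any tame quantity.

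We have $\det S=\det e(\tilde v)+\ep\,\mathsf t$. In the layer $z=O(\delta)$ and $\tau=\pm\mathbf e_1+O(\delta)$. Let $u$ be the coefficient of $\partial_\vp$ in $v$. Expanding \eqref{eq:gauge} and using \eqref{eq:m}, we find in the layer
\[
\mathsf L=u_\vp+\frac\ep2(h_\vp^2-h^2)+\ep^2\,\mathsf t,\qquad
\chi_z=\ep w_1(1+\ep\,\mathsf t),\qquad \chi_\vp=\ep w_1\,\delta\,\mathsf t .
\]
When we insert these formulas and \eqref{eq:stokes} into $\mathcal R$, the terms with $h_\vp^2-h^2$ cancel. What remains is
\[
\mathcal R=\int w_1u_\vp+\int w_0\big(\det e(\tilde v)-\det e(v')\big)+\ep\int_\Omega\frac{\mathsf t}z .
\]
The first integral equals $\int w_1\,\partial_\psi u\,d\psi\,dz$ over the model, so it is affine in $\lambda$. In the second, $e(\tilde v)-e(v')$ is $\lambda\nabla\hat U$ times a tame factor. Thus
\[
|\mathcal R''|\lesssim\|\nabla\hat u\|_\Omega\|\xi'\|_\Omega+\ep\|\xi'\|_\Omega^2\lesssim\cN\cL ,
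\]
and so $\mathcal R(1)\lesssim\cN\cL$. Finally, at $\lambda=1$ we have $\int\chi_zp_1^2\lesssim\cL^2$ by \eqref{eq:q} and Lemma \ref{lem:hat}.
\end{proof}

\subsection{The distance to the comparison field}\label{ss:rigid}

\begin{lem}\label{lem:rigid}
At almost every time, $\kappa^2\lesssim\cE^2+\cL^2$ and $\cN^2\lesssim\cE^2+\cL^2+\int_0^\pi g^2\,ds$.
\end{lem}

\begin{proof}
Let $H=\dist(S,\cP)+|B|+|\nabla\hat u|+\ep\xi$. By Lemma \ref{lem:hat}, $\|H\|_\Omega\lesssim\cE+\cL$. The function $\log(z/r)$ is $C$-Lipschitz in the hyperbolic metric. So $D(x,A+1)\subset\Omega$ whenever $x$ is within a bounded hyperbolic distance of $\Omega\setminus\Omega_1$. For such $x$, Lemma \ref{lem:local} applied to $v'$ gives
\begin{equation}\label{eq:beta}
z(x)\beta(x)^2\lesssim\int_{D(x,A+1)}\frac{H^2}z .
\end{equation}
By Lemma \ref{lem:edges}, the points $x^k$ of Subsection \ref{ss:edges} satisfy $r(x^k)\lesssim2^{-k}+\nn$. Those with $2^{-k}\ge\ep\nn$ therefore lie in $\Omega\setminus\Omega_1$. The others contribute at most $4\ep\nn$ to $\nn$. Summing \eqref{eq:beta}, we get
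\[
\kappa^2\lesssim\nn\lesssim\cE^2+\cL^2 .
\]
By \eqref{eq:cone}, the same bound holds for the integral of $|S-P_{\gamma_\pm}|^2/z$ over $\mathcal K_\pm(\gamma_\pm)$.

We next propagate this bound downwards. For a dyadic arc $I$ with $|I|\le\pi/32$, let $Q_I=I\times[|I|/2,|I|]$, and let $\beta_I$ be the value of $\beta$ at the centre of $Q_I$. The \emph{top arcs} are the maximal ones whose distance to both edges is at least $|I|$. Over a top arc $I$, the region $z\ge|I|/2$ lies in the cone of the nearer edge. Let $\gamma'\in\{\gamma_+,\gamma_-\}$ be the angle of that edge. For dyadic $I$ inside this top arc put $y_I=\int_{Q_I}|S-P_{\gamma'}|^2/z$.

On $I\times(0,|I|]$ the function $r_{\gamma'}$ is comparable to a constant. For any $\alpha$, the integral $\int_Ir_\alpha^{-2}\,d\vp$ at height $z\le|I|$ is at most $C|I|/z$ times its value at height $|I|$. Take for $\alpha$ the minimizer in $\beta_I$. By \eqref{eq:PP},
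\[
\sum_{I'\subset I,\ |I'|=2^{-j}|I|}y_{I'}\le C_1\,2^{-j}y_I+C_A|I|\beta_I^2,
\]
provided that these boxes lie in the disc which defines $\beta_I$. Here $C_1$ does not depend on $A$. Fix $j_0$ with $C_12^{-j_0}\le1/2$; the constant $A$ is chosen so large that all $j\le j_0$ are allowed. Now sum over the arcs whose boxes meet $\Omega\setminus\Omega_1$. The ancestors of such an arc have the same property, and \eqref{eq:beta} applies to all of them. By \eqref{eq:g} we may replace $P_{\gamma'}$ by $P$ with an error $Cg$. Adding the layer, and using \eqref{eq:q}, we conclude that
\[
\|S-P\|_\Omega^2+\|e(V)\|_\Omega^2\lesssim\cE^2+\cL^2+\int_0^\pi g^2\,ds .
\]

It remains to prove the Korn inequality
\begin{equation}\label{eq:korn}
\|V\|_\Omega+\|\nabla V\|_\Omega\lesssim\|e(V)\|_\Omega+\sum_j\Big|\int V\cdot Z_j\Big| ,
\end{equation}
since the last sum is $O(\|g\|_\Omega)$ by \eqref{eq:gauge} and \eqref{eq:g}. Consider the arcs $I$ for which $Q_I$ meets $\Omega$, and let $I^+$ be the parent of $I$. The sets $\Omega\cap(I^+\times[|I|/2,4|I|])$ are uniformly Lipschitz with bounded overlap. Together with the cap $\{z>\pi/32\}$ as root, they form a tree that covers $\Omega$. On each of them, Korn's inequality approximates $V$ by a Killing field. The mean square error in $V$ and $\nabla V$ is at most $Ca_I^2$, where $a_I^2$ is the mean of $|e(V)|^2$ there. So this Killing field differs from that of the root by at most $CA_I$, where $A_I=\sum_{I'\supset I}a_{I'}$. We have $A_I^2\le2\sum_{I'\supset I}a_{I'}A_{I'}$, and hence by \eqref{eq:carleson}
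\[
\sum_I|I|A_I^2\lesssim\sum_I|I|a_IA_I .
\]
Thus $\sum|I|A_I^2\lesssim\sum|I|a_I^2\le C\|e(V)\|_\Omega^2$. The Killing field of the root is controlled by its pairings with the $Z_j$. This proves \eqref{eq:korn}.
\end{proof}

Define $\varpi(\sigma)\in\R^3$ by $R^{-1}\dot Rx=\ep\,\varpi\times x$. Differentiating \eqref{eq:gauge} gives
\begin{equation}\label{eq:vdot}
\dot v+2\nabla\rho=\kk-\varpi\times x+O(\ep|b|+\ep|\varpi|).
\end{equation}
The left side is orthogonal to the $Z_j$. Hence, by \eqref{eq:defect},
\begin{equation}\label{eq:varpi}
|\varpi|+\|\dot v+2\nabla\rho\|_\Omega\lesssim\cE .
\end{equation}

\begin{lem}\label{lem:T}
We have $\cT\lesssim\|\cE\|_2+\|\cL\|_2$.
\end{lem}

\begin{proof}
We first show that $\cG\lesssim\|\cN\|_2+\|\cE\|_2$. Clearly $|\kappa|\le C\cN$. Fix $\sigma$ and a small $y>0$. Let $\ell=\Lambda^Cy$, with $C$ so large that $\gamma_\pm$ vary by less than $c\ell$ on $[\sigma,\sigma+y]$. Suppose that $\ell\le c$. Let $\zeta_\ell$ be a bump of integral one on the disc of radius $c\ell$ at height $\ell$ above one of the edges at time $\sigma$.

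Up to sign, $\curl v_0=2\theta\cos s$. So for $\alpha$ within $c\ell$ of $\gamma_\pm(\sigma)$, the derivative of $\int\zeta_\ell\curl v_{\ep,\alpha}$ in $\alpha$ has constant sign and size at least $c/\ell$. At each time $\sigma'\in[\sigma,\sigma+y]$, the quantity $\int\zeta_\ell\curl v$ differs from $\int\zeta_\ell\curl v_{\ep,\gamma_\pm(\sigma')}$ by at most $CH_\ell(\sigma')$, where
\[
H_\ell^2=\ell^{-2}\int_{\Omega\cap\{\ell/2<z<2\ell\}}\big(\xi^2+|\dot v+2\nabla\rho|^2\big).
\]
Since gradients have no curl, its time derivative is at most $CH_\ell/\ell$. Therefore
\[
\frac{\Delta_y(\sigma)}y\lesssim H_\ell(\sigma)+H_\ell(\sigma+y)+\fint_\sigma^{\sigma+y}H_\ell .
\]
By \eqref{eq:varpi}, $\int H_\ell^2\,d\ell\lesssim\cN^2+\cE^2$. Square and integrate in $\sigma$ and $y$. The remaining values of $y$ are handled by the triangle inequality. This proves the bound for $\cG$.

Lemma \ref{lem:rigid} and \eqref{eq:g2} give $\|\cN\|_2^2\lesssim\|\cE\|_2^2+\|\cL\|_2^2+\ep\cG^2$. The last term can now be absorbed.
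\end{proof}

\subsection{The layer}\label{ss:layer}
The layer is foliated by the level sets of $\cos\theta$, which we call \emph{leaves}. A leaf is a graph over the cylinder of the variables $(\sigma,\vp)$. Its slope is $O(\delta)$ in $\vp$ and, by \eqref{eq:g}, $O(\ep^2g)$ in $\sigma$. For functions on this cylinder, $D$ is the full gradient and $\|\cdot\|_2$ is the norm of $L^2(d\sigma\,d\vp)$. On a leaf, or on the equator, the model longitude is a function $\psi(\sigma,\vp)$, and $\|g\|_2\le C\cG$ by \eqref{eq:g2}.

\begin{lem}\label{lem:pair}
Let $p(\psi)=p_0\log|\sin\psi|+p_1(\psi)$ have mean zero, where $|p_0|\le1$ and $|p_1|+|p_1'|\le1$ on each of $(0,\pi)$ and $(\pi,2\pi)$. If $H(\sigma,\vp)$ is Lipschitz and constant near each end of the cylinder, then
\[
\Big|\iint p(\psi)\,\dot H\,d\vp\,d\sigma\Big|\le C\,\cG\,\|DH\|_2 .
\]
\end{lem}

\begin{proof}
Let $p_\pm=\frac12(1\pm\cos\psi)p$. The function $p_+$ is Lipschitz away from $0$ and satisfies $|p_+'|\le C/|\psi|$ near $0$. The function $p_-$ behaves in the same way at $\pi$. By \eqref{eq:g},
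\[
|p(\psi)-p_+(\vp-\gamma_+)-p_-(\vp-\gamma_-)|\le Cg .
\]
So it suffices to treat the sum of these two translates. Expand in Fourier series in $\vp$. The constant terms cancel, and the $k$th coefficient of $p_\pm$ is at most $C/|k|$. For $k\ne0$ the coefficient $H_k(\sigma)$ has compact support. Replace $\gamma_\pm$ by $\gamma_k=\gamma_\pm*\eta_{1/|k|}$ and integrate by parts:
\[
\frac1{|k|}\Big|\int e^{ik\gamma_\pm}\dot H_k\,d\sigma\Big|\le\|\gamma_\pm-\gamma_k\|_2\|\dot H_k\|_2+\frac{\|\dot\gamma_k\|_2}{|k|}\,\|kH_k\|_2 .
\]
We have $\|\gamma_\pm-\gamma_k\|_2^2+k^{-2}\|\dot\gamma_k\|_2^2\le C|k|\int_{|y|\le1/|k|}\|\Delta_y\|_2^2\,dy$, and the sum of these over $k$ is at most $C\cG^2$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{lem}\label{lem:layer}
We have $\|\cL\|_2\lesssim\ep^{1/2}\cT$. There is a leaf on which the restriction $\rho_*$ of $\rho$ satisfies $\|D\rho_*\|_2\lesssim\ep^{1/2}\cT$.
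\end{lem}

\begin{proof}
Let $\mathfrak r=d_1^{1/2}+\ep\xi+\ep|\varpi|$. By \eqref{eq:defect} and \eqref{eq:varpi}, $\|\mathfrak r\|_{\Omega_1}\lesssim\ep^{1/2}(\cE+\cN)$. Take a leaf, and let $\rho_*$ and $u_*$ be the restrictions to it of $\rho$ and of the coefficient of $\partial_\vp$ in $v$. Then $u_*=u_\ep(\psi)+V^u$, where $u_\ep$ is that coefficient of $v_\ep$ on the model leaf. The function $u_\ep$ is continuous, and its first two derivatives are $O(\ep)$ between the edges. For almost every leaf, \eqref{eq:q}, \eqref{eq:Vu}, \eqref{eq:vdot} and the definition of $d_1$ give
\begin{gather*}
\partial_\sigma\rho_*=\dot\rho+O(\mathfrak r),\qquad
\partial_\vp u_*=u_\ep'(\psi)+2\partial_\sigma\rho_*+O(\mathfrak r),\\
\partial_\sigma u_*=-2\partial_\vp\rho_*-\varpi_3+O(\mathfrak r).
\end{gather*}
Since $\rho_*$ is constant near both ends,
\[
\iint(\partial_\sigma\rho_*\,\partial_\vp u_*-\partial_\vp\rho_*\,\partial_\sigma u_*)=0 .
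\]
The term with $\varpi_3(\sigma)$ integrates to zero in $\vp$. Lemma \ref{lem:pair} applies to a multiple of $u_\ep'$. We obtain $\|D\rho_*\|_2\lesssim\ep\cG+\|\mathfrak r\|_2$, with the last norm taken on the leaf.

Now square and average over the leaves. This gives the second claim. It also gives the first, because $|S-P|\le d_1^{1/2}+2|\dot\rho|$.
\end{proof}

The weight $w$ moves with time, so $w\dot\rho$ is not a time derivative. The next lemma shows that it nearly is one. Let $m_0>0$ be the integral of $w$ over the model.

\begin{lem}\label{lem:flux}
We have $\displaystyle\iint w\dot\rho=m_0\big(\rho(+\infty)-\rho(-\infty)\big)+O(\ep^{1/2}\cT^2)$.
\end{lem}

\begin{proof}
Take $\rho_*$ from Lemma \ref{lem:layer} and put $\bar w(\sigma,\vp)=\int w\,dz$. The function $\int w(\rho-\rho_*)\,dz$ is continuous, has compact support, and is locally Lipschitz off the edges. Integrating its time derivative gives
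\[
\iint w\dot\rho=\iint\bar w\,\partial_\sigma\rho_*\,d\vp\,d\sigma-\iint\dot w\,(\rho-\rho_*).
\]
Outside the layer $w$ equals $0$ or $1/z$. So $\dot w$ is a measure carried by the closed layer. Its mass on a meridian is $O(|\dot\Gamma|/(\ep r))=O(g/(\ep^2r))$. On the same part of the meridian, $|\rho-\rho_*|\lesssim\delta r\int|\nabla\rho|\,dz/z$, the integral being taken across the layer. By \eqref{eq:defect}, the last term above is $O(\ep\cT^2)$.

Along a meridian, up to the top of the layer, the model longitude varies by $O(\delta rg)$. Hence $\bar w=p(\psi)+O(g)$, where $\psi$ is taken on the equator and
\[
p(\psi)=\int_0^{\pi/2}\frac{\nu(\theta)\sin\theta}{\sin^2\theta+\cos^2\theta\sin^2\psi}\,d\theta
\]
is the corresponding integral in the model. The range $\theta<\pi/4$ contributes $\log\big(\sqrt{1+\sin^2\psi}/|\sin\psi|\big)$. The contribution of the remaining range has derivative at most $C\int\nu\cos^2\theta\,d\theta=O(1)$. The mean of $p$ is $m_0/2\pi$, and it produces the main term. By Lemma \ref{lem:pair}, what is left is $O(\cG\|D\rho_*\|_2)=O(\ep^{1/2}\cT^2)$.
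\end{proof}

\subsection{Proof of Theorem \ref{thm:half}}
We first bound the weight of the exceptional set:
\begin{equation}\label{eq:bad}
\iint_\cO w\le\ep\cT^2+C_\ep .
\end{equation}
The times outside $[1,L-1]$ contribute at most $C_\ep$. Cover the rest of $\cO\cap\Omega$ by balls $5Q_i$ as in \eqref{eq:good}, where the $Q_i$ are disjoint and centred in that set. In space-time, $\Omega$ lies above a graph of small slope, so it contains a fixed proportion of $Q_i$. By \eqref{eq:good}, so does
\[
Q_i'=(Q_i\cap\Omega\cap\{U>\Lambda/4\})\setminus\cO .
\]
Up to powers of $\Lambda$, the function $r$ is the distance to two Lipschitz curves. By H\"older's inequality with $r^{-3/2}$, and by \eqref{eq:good},
\[
\iint_{\cO\cap5Q_i}\frac1r\lesssim e^{-c\Lambda}\frac{|Q_i|}{\sup_{Q_i}r}\lesssim e^{-c\Lambda}\iint_{Q_i'}\frac1z .
\]
Off $\cO$ we have $U\le C(1+H)$, where $H=\xi+|\dot\rho|+|\nabla\rho|+|b|$. So $H\ge1$ on $Q_i'$. Moreover $\|H\|_\Omega\lesssim\ep^{-1/2}(\cE+\cN)$, by \eqref{eq:defect} and because $|\dot\rho|\le d_1^{1/2}+|S-P|$ in the layer. Since $w\le\ep^{-5}/r$ and $e^{-c\Lambda}$ is smaller than any fixed power of $\ep$, \eqref{eq:bad} follows.

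Now multiply the two inequalities of Lemma \ref{lem:point} by $w_0$ and $w_1$, add them, and integrate over $\R\times\Sp$. On $\cO$ all their terms are $O(1)$, so \eqref{eq:bad} bounds the loss there. The error $\ep^2\iint w_1\dot\rho^2$ is $O(\ep\cT^2)$. Lemma \ref{lem:slice} then gives
\[
c\,\|\cE\|_2^2+2\iint w\dot\rho\le O\big(\|\cN\|_2\|\cL\|_2+\ep\cT^2\big)+C_\ep .
\]
By Lemmas \ref{lem:layer} and \ref{lem:flux},
\[
c\,\|\cE\|_2^2+2m_0\big(\rho(+\infty)-\rho(-\infty)\big)\le O(\ep^{1/2}\cT^2)+C_\ep .
\]
Lemmas \ref{lem:T} and \ref{lem:layer} show that $\cT\lesssim\|\cE\|_2$. For small $\ep$, the first term on the right is therefore absorbed on the left. No constant depends on $f$ or on $L$. This proves \eqref{eq:goal}, and with it Theorem \ref{thm:half}. \qed

\subsection{Proof of Theorem \ref{thm:main}}
By Lemma \ref{lem:Res} we can write $f=\mu\circ F$, where $\mu$ is a M\"obius transformation, $F$ is continuous on $\overline{\B^3}$, and $|F-\mathrm{id}|\le C\ep$. Fix $\omega\in\partial\B^3$. Let $\mu_1$ be a M\"obius map of $\Hs$ onto $\B^3$ that sends $0,e_3,\infty$ to $\omega,0,-\omega$, where $e_3=(0,0,1)$. Let $\mu_2$ be a M\"obius map that sends $F(\omega),F(0),F(-\omega)$ to $0,e_3,\infty$. We take both sense-preserving. They range over a compact set of M\"obius transformations.

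Theorem \ref{thm:half} applies to $G=\mu_2\circ F\circ\mu_1$ and gives
\[
\ell^K/C_\ep\le|G(\ell e_3)|\le C_\ep\qquad\text{for }0<\ell\le1 .
\]
By Lemma \ref{lem:sim} and a degree argument, $G(\Hs)$ contains the ball of radius $|G(\ell e_3)|/2$ about $G(\ell e_3)$. Returning to $F$, we obtain
\[
\dist\big(F(x),\partial F(\B^3)\big)\ge(1-|x|)^K/C_\ep\qquad\text{for }x\in\B^3 .
\]
The pole of $\mu$ lies outside $F(\B^3)$, so (1) follows.

Assertion (2) follows from (1) and Lemma \ref{lem:AK}. For (3), choose $q<2/K$ with $0<q\le p$ and $K(p-q)<\alpha+1$. By (1) and (2),
\[
\int_{\partial\B^3}|f(r\omega)|^p\,d\omega\le M(r)^{p-q}\int_{\partial\B^3}|f(r\omega)|^q\,d\omega\le C(f,p,q)\,(1-r)^{-K(p-q)} .
\]
This is integrable against $(1-r)^\alpha\,dr$. \qed

\section{Proof of Theorem \ref{thm:example}}\label{sec:example}

For $1\le K\le2$ the folding $\Phi(s,\theta)=(s,K\theta)$ is injective on $\Sp$. Put
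\[
f_K(x)=|x|^K\,\Phi(x/|x|),\qquad x\in\Hs .
\]
This is a diffeomorphism of $\Hs$ onto a wedge of angle $K\pi$. Its principal stretches in the radial, $s$ and $\theta$ directions are $|x|^{K-1}$ times $K$, $1$ and $K$. Hence $|Df_K|^3=KJ_{f_K}$.

Let $f=f_K\circ\mu$, where $\mu$ is a sense-preserving M\"obius map of $\B^3$ onto $\Hs$ with $\mu(\omega_0)=\infty$. Then $|f|=|\mu|^K$. This is comparable to $|x-\omega_0|^{-K}$ near $\omega_0$ and is bounded elsewhere. So $M(r)$ is comparable to $(1-r)^{-K}$. The integrals
\[
\int_{\partial\B^3}\frac{d\omega}{|\omega-\omega_0|^2}\qquad\text{and}\qquad\int_{\B^3}\frac{(1-|x|)^\alpha}{|x-\omega_0|^{3+\alpha}}\,dx
\]
both diverge. By Fatou's lemma, the first shows that $f\notin H^{2/K}$. The second shows that $f\notin A_\alpha^{(3+\alpha)/K}$. \qed

\begin{rem}
The same construction in $\R^n$, $n\ge3$, with radial exponent and folding factor both equal to $a\in[1,2]$, has dilatation $a^{n-2}$. So $a(n,K)\ge K^{1/(n-2)}$ for $K\le2^{n-2}$. Our proof of the reverse inequality uses $n=3$ in Lemma \ref{lem:point}, where the distortion inequality controls the determinant of the strain on a two-dimensional slice. We do not know whether equality holds for small $K$ when $n\ge4$.
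\end{rem}

\end{document}
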